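# A short proof of the fragile-complexity lower bound for finding the minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afshani et al. proved that if a randomized algorithm finds the minimum of $n$ items while comparing each item at most $\Delta$ times, then it compares the minimum $\Omega(\log_\Delta n)$ times in expectation. We give a half-page proof: move one item to the front of a random order, and count comparisons. The proof needs the bound $\Delta$ only in expectation, and only for the items other than the minimum. It also gives the optimal leading constant.

## 1. Background and results

An *input* is a linear order on $n\ge2$ labelled items. The *rank* of an item is its position in this order, so the minimum has rank 1. An algorithm learns about the order only by comparing two items, and we say that the larger item *loses* the comparison. The algorithm may use random bits, but it must output the minimum. The *load* (or *fragile complexity*) of an item is the number of comparisons in which it takes part.

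### Previous results

Afshani, Fagerberg, Hammer, Jacob, Kostitsyna, Meyer, Penschuck and Sitchinava [1] introduced fragile complexity. The theorem that they call their main result is the following.

> **Theorem** ([1, §3.3.1]). In any randomized minimum-finding algorithm in which every item has load at most $\Delta$, the expected load of the minimum is $\Omega(\log_\Delta n)$.

They also give an algorithm with expected load $O(\log_\Delta n)$ for the minimum and $O(\Delta+\log_\Delta n)$ for the other items. They conclude that the best bound on the expected load of all items is $\Theta(\log n/\log\log n)$. Later work treats adaptive algorithms [2] and geometric problems [3]. I know of no proof of the lower bound other than the one in [1].

That proof draws independent real keys and works in a stronger model, in which a comparison reveals the loser's key. It uses a lemma for a single scale of key values and a resampling lemma to pass between scales. It also uses two auxiliary algorithms, which receive extra information and are chosen to minimize certain probabilities, and two tail estimates for the number of small keys.

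### What is new

The main contribution is a direct proof of the following stronger statement.

**Theorem 1.** *Let $\Delta\ge2$ be real. Suppose that a randomized algorithm finds the minimum of $n$ items, and that on every input each item other than the minimum has expected load at most $\Delta$. Let $\mu$ be the expected load of the minimum on a uniformly random input. Then, for every integer $b\ge1$,*

$$
\mu\;\ge\;\frac{b-\Delta}{b+2}\,\bigl\lfloor\log_{b+1}n\bigr\rfloor. \tag{1}
$$

*In particular, $\mu\ge\frac19\log_\Delta n$.*

By averaging, the same bounds hold on some fixed input, so Theorem 1 contains the theorem of [1]. Assuming the bound $\Delta$ only in expectation is useful, because this is the form needed for the $\log n/\log\log n$ lower bound on expected loads.

We keep two ideas from [1]: the minimum should meet an opponent at each of many geometric scales, and a few small items can absorb only a few comparisons. We also use the classical observation that every item except the minimum must lose a comparison (see [4, §5.3.3]). The new step is a move-to-front coupling of two runs of the algorithm. It replaces all the machinery listed above, and the proof uses no outside result.

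Section 2 is the whole proof. Section 3 is a supplement, which shows that (1) has the correct leading constant.

## 2. Proof of Theorem 1

We may assume that $\mu$ is finite. Let $\pi=(x_1,\dots,x_n)$ be a uniformly random input, listed from smallest to largest.

**Move to front.** For $2\le r\le n$, let

$$
\pi^r=(x_r,\;x_1,\dots,x_{r-1},\;x_{r+1},\dots,x_n).
$$

The map $\pi\mapsto\pi^r$ is a bijection, so $\pi^r$ is also uniformly random. Run the algorithm on $\pi$ and on every $\pi^r$ with the same random bits.

The orders $\pi$ and $\pi^r$ disagree only on the pairs $\{x_r,x_j\}$ with $j<r$. Their two runs therefore coincide until they first compare such a pair. They must compare one, since their outputs differ. Hence there is an index $j(r)<r$ such that

> *both runs compare $x_r$ with $x_{j(r)}$.*

In $\pi^r$, this is a comparison between the minimum and the item of rank $j(r)+1$.

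**Count at one scale.** Let $k$ be a positive integer with $(b+1)k\le n$, and put $I_k=\{k+1,\dots,(b+1)k\}$. Let $p_k$ be the probability that, on a uniformly random input, the minimum is compared with some item whose rank lies in $I_k$.

Fix $r\in I_k$. If $j(r)\ge k$, then $j(r)+1\in I_k$, so the event defining $p_k$ occurs in the run on $\pi^r$. Since $\pi^r$ is uniform,

$$
\Pr[\,j(r)<k\,]\ge1-p_k .
$$

In the run on $\pi$, each $r\in I_k$ with $j(r)<k$ accounts for a different comparison involving one of $x_1,\dots,x_k$. These $k$ items have total expected load at most $\mu+(k-1)\Delta$. Summing over the $bk$ values of $r$ gives

$$
bk\,(1-p_k)\;\le\;\mu+k\Delta. \tag{2}
$$

**Add the scales.** Let $h=\lfloor\log_{b+1}n\rfloor$, and let $k$ range over the values $(b+1)^i$ with $0\le i<h$. The sets $I_k$ are disjoint, and $\sum_k 1/k\le2$. By (2),

$$
\mu\;\ge\;\sum_k p_k\;\ge\;\sum_k\Bigl(1-\frac{\Delta}{b}-\frac{\mu}{bk}\Bigr)\;\ge\;h\Bigl(1-\frac{\Delta}{b}\Bigr)-\frac{2\mu}{b}.
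$$

This rearranges to (1).

For the last claim take $b=\lceil2\Delta\rceil+2$. Then (1) gives $2\mu\ge h$, and $b+1\le2\Delta+4\le\Delta^3$. The minimum is compared at least once, so $\mu\ge1$. Thus $3\mu\ge h+1>\log_{b+1}n\ge\frac13\log_\Delta n$. ∎

**Remark (algorithms that may err).** Suppose that the output is correct only with probability at least $\gamma>0$. If the run on $\pi^r$ is correct, then either $j(r)$ exists, or the two runs are identical and $x_r$ is the output on $\pi$. So for $r\in I_k$, with probability at least $\gamma-p_k$, either $j(r)$ exists and is less than $k$, or $x_r$ is the output on $\pi$. The latter holds for at most one $r$. Hence

$$
bk(\gamma-p_k)\le\mu+(k-1)\Delta+1\le\mu+k\Delta,
$$

and (1) holds with $\gamma b-\Delta$ in place of $b-\Delta$.

## 3. Supplement: the leading constant

The bounds in [1] match up to constant factors. Inequality (1) is strong enough to determine the constants.

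**Theorem 2.** *Let $n\to\infty$, and measure expected loads on the worst input.*

*(a) Suppose that $\ln n\le\Delta\le n^{o(1)}$. Among algorithms in which every item other than the minimum has expected load at most $\Delta$, the optimal expected load of the minimum is $(1+o(1))\log_\Delta n$.*

*(b) The optimal bound on the expected load of every item is $(1+o(1))\ln n/\ln\ln n$.*

For the upper bounds we filter the items against the second smallest item of a random sample, a device used in [1, §3.2].

### A subroutine

The procedure $\mathrm{Scan}(S)$ reads a set $S$ in uniformly random order and maintains the two smallest items seen. It starts by comparing the first two items. It compares each later item with the current second smallest and, only if the new item is smaller, also with the current smallest. If $|S|=1$, it does nothing. No pair is compared twice.

*The minimum of $S$ has expected load at most 3.* It is compared at most twice on arrival. It is compared with a later item, in position $t$, only if both of the following hold:

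- It is among the first $t-1$ items. This has probability $(t-1)/|S|$.
- The item in position $t$ is the second smallest of the first $t$ items. This has conditional probability $1/(t-1)$.

Summing over $2\le t\le |S|$ gives less than one further comparison in expectation.

### The algorithm

Fix integers $4\le s\le m$, and put $R=\lceil\log_{s/2}n\rceil$. Initially all items are candidates. Perform $R$ rounds of the following steps.

1. Split the candidates into groups of size $m$. The fewer than $m$ leftover candidates survive the round without being compared.
2. In each group, run Scan on a uniformly random sample of $s$ items. Let $z$ be the second smallest item of the sample.
3. Compare each unsampled item of the group with $z$. Exactly those items of the group that are smaller than $z$ survive.

Finally, run Scan on the remaining candidates and output the smallest. The minimum always survives, so the algorithm is correct.

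**Lemma 3.** *Put $M=(1+2s/m)R+3$. On every input, the minimum has expected load at most $M$, and every other item has expected load at most $M+3m$.*

*Proof.* View the sample as the first $s$ items in a random ordering of its group. The item in any later position is smaller than $z$ with probability $2/(s+1)$. The expected number of survivors of a group is therefore $1+2(m-s)/(s+1)\le2m/s$.

Let $N_t$ be the number of candidates after $t$ rounds. Then $\mathbb E N_{t+1}\le(2/s)\,\mathbb E N_t+m$. Since $s\ge4$,

$$
\mathbb E N_R\le(2/s)^R\,n+2m\le1+2m .
$$

Now fix an item and divide its load into three parts.

- *Rounds that it survives.* Condition on the earlier rounds, and suppose that the item is in a group. If it is not sampled, it is compared once. It is sampled with probability $s/m$, and then survives only if it is the minimum of the sample. Given any such sample, its expected load in the round is at most 3. So each round contributes at most $1+2s/m$ in expectation.
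- *The round that eliminates it, if any.* It is compared at most once with each other member of its group, so this part is less than $m$. For the minimum it is zero.
- *The final Scan.* The expected load is at most 3 for the minimum, and at most $\mathbb E N_R-1\le2m$ for any other item.

Adding the three parts proves the lemma. ∎

### Proof of Theorem 2

Take $s=\lfloor m/\ln m\rfloor$. If $m\to\infty$ and $m=n^{o(1)}$, then $s/m\to0$ and $\ln(s/2)\sim\ln m$. Hence

$$
M=(1+o(1))\,\frac{\ln n}{\ln m}.
$$

(a) Take $m=\lfloor\Delta/4\rfloor$. Then $M=(1+o(1))\log_\Delta n=o(\Delta)$, so $M+3m\le\Delta$ for large $n$. Lemma 3 gives the upper bound. The lower bound is (1) with $b=\lceil\Delta\ln\Delta\rceil$. The floor in (1) is negligible because $\log_\Delta n\to\infty$.

(b) Put $L=\ln n/\ln\ln n$, and take $m=\lfloor L/\ln L\rfloor$. By Lemma 3, every item has expected load at most $M+3m=(1+o(1))L$.

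Conversely, consider any algorithm. Either some item has expected load greater than $L$ on some input, or Theorem 1 applies with $\Delta=L$. In the second case, (1) with $b=\lceil\ln n\rceil$ gives $\mu\ge(1-o(1))L$. ∎
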